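\documentclass{amsart}

\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\title[Pfaffian embeddings and Legendrian surfaces]{Pfaffian embeddings of (2,3,5)- into flat (4,7)-geometries via Legendrian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hZ}{\widehat{Z}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{roughtheorem}{Theorem \ref{thm:main}}

\begin{document}

\begin{abstract}
McMillan characterized, in terms of the associated Cartan geometry, the $(2,3,5)$-manifolds that admit Pfaffian embeddings into the space of isotropic $2$-planes in a symplectic $\R^6$.
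His proof is a computer-assisted prolongation of an exterior differential system.
We give a short proof that can be checked by hand.
The image of a Pfaffian embedding consists of lines meeting a Legendrian surface in $\mathbb{P}^5$, and the frames adapted to this surface form the required reduction of the Cartan geometry.
The converse follows from the Bianchi identity.
The proof also corrects one sign in the statement: the last curvature condition is $A_{5;0;1'}=-21A_{5;1}$, and we show by example that the condition with the opposite sign is not necessary for embeddability.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $M$ be a $5$-manifold with a $(2,3,5)$-distribution, and let $D$ be the derived distribution, of rank $3$.
The $7$-manifold $N$ of isotropic $2$-planes in a symplectic $\R^6$ carries an invariant distribution $D'$ of rank $4$.
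Following McMillan \cite{McM}, call an embedding $f\colon M\to N$ \emph{Pfaffian} if $df(D)\subset D'$.
The problem is to decide for which $M$ such an embedding exists.
As in \cite{McM}, the problem is local, and we shrink $M$ around a given point whenever convenient.

\subsection{Motivations}
The problem was solved in \cite{McM} by analyzing a linear Pfaffian system on a bundle of coframed jets.
That system is not involutive.
It is prolonged by $18$ new variables, these are eliminated again, and the outcome is about a hundred curvature conditions, which are handled with computer algebra.
We know of no other proof.
McMillan asks for a more geometric treatment, and suggests that relations of Gauss--Codazzi type, in the setting of Doubrov, Machida and Morimoto \cite{DMM}, might recover his conditions.
We carry out an elementary version of this suggestion.

\subsection{Discussion---the theorem}
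A $(2,3,5)$-manifold has a canonical Cartan geometry $\B_M\to M$, modeled on a quotient of $G_2$.
In outline, the result is as follows; Subsection \ref{sec:main} has the precise form.

\begin{roughtheorem}
Pfaffian embeddings of $M$ into $N$ exist exactly when $\B_M$ has a reduction, with a specified $4$-dimensional group, on which five components of the Cartan connection are given by explicit curvature expressions and two scalar curvature conditions hold.
\end{roughtheorem}

This is the main theorem of \cite{McM}, with one difference.
The second scalar condition is printed there as $A_{5;0;1'}=21A_{5;1}$, whereas we obtain $A_{5;0;1'}=-21A_{5;1}$ in the same conventions.
The change cannot be avoided: in Subsection \ref{sec:sign} we exhibit an embeddable manifold for which no reduction satisfies the printed conditions.

\subsection{Discussion---the method}
Three $1$-forms define $D'$ and only two define $D$, so along a Pfaffian embedding they satisfy a linear relation.
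This relation marks a point on each projective line $f(x)\subset\mathbb{P}^5$, and the marked points sweep out only a surface, which is Legendrian.
Symplectic frames can be adapted to this surface by Cartan's lemma, applied repeatedly to the same two $1$-forms.
The Cartan geometry of $M$ plays no part in this step.
We recognize it afterwards, from the uniqueness of the normal Cartan connection.

In the other direction, a reduction carries an explicit $\mathfrak{sp}(6)$-valued form, which must be shown to be flat.
Thirteen of its $21$ curvature entries vanish by substitution, and the Bianchi identity reduces the other eight to the two scalar conditions.
A single comparison of structure equations, Proposition \ref{prop:gauss}, serves both directions.
There is no prolongation, and the differential consequences of the reduction never have to be listed.

The $\mathfrak{sp}(6)$-valued form is due to McMillan, in whose paper it appears as the final Frobenius ideal.
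We derive it afresh and use no result of \cite{McM}.
The only substantial result that we quote is the existence and uniqueness of the normal Cartan connection, with the structure equations given by The \cite{The}.
Moving frames for Legendrian surfaces in $\mathbb{P}^5$ were developed for other purposes by Wang \cite{Wang}, and the cubic form in our last section is a standard invariant \cite{LM,Wang}.
Controlling higher curvature by the Bianchi identity is a familiar device in parabolic geometry \cite{CS}.

\subsection{The structure of the paper}
Section \ref{sec:background} records the structure equations of the source and the target.
Section \ref{sec:embeddable} states the theorem and compares the two sets of equations.
Necessity is proved in Section \ref{sec:necessity} and sufficiency in Section \ref{sec:sufficiency}.
Section \ref{sec:examples}, on which the proof does not depend, gives a Monge form for all embeddable manifolds and settles the sign.

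\section{Background}\label{sec:background}

\subsection{Conventions}
Juxtaposition of forms means wedge product.
We use two standard facts.
The first is Cartan's lemma: if $\beta_1,\beta_2$ are independent $1$-forms and $\eta_1\beta_1+\eta_2\beta_2=0$, then $\eta_i=\sum s_{ij}\beta_j$ with $s$ symmetric.
The second is that a $1$-form $\Phi$ with values in the Lie algebra of a matrix group is locally $g^{-1}dg$, for a map $g$ into the group, if and only if $d\Phi+\Phi\Phi=0$; see \cite{Gri}.

\subsection{Curved (2,3,5)-manifolds}\label{sec:235}
A $(2,3,5)$-distribution is a rank $2$ distribution $D_{-1}$ on a $5$-manifold such that $D=[D_{-1},D_{-1}]$ has rank $3$ and $[D,D]=TM$.
It is the only plane field in $D$ on which the bracket $\Lambda^2D\to TM/D$ vanishes, so it is determined by $D$.

Such distributions are equivalent to regular normal Cartan geometries $(\B_M,\Omega_M)$ of type $(G_2,P)$, where $P$ is the stabilizer of a null line in $\R^7$; see \cite[Theorem 3.1.14]{CS} and \cite[Section 3]{The}.
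Here \emph{regular} means that the curvature has positive homogeneity.
\emph{Normal} means that it lies in the kernel of the Kostant codifferential $\partial^*\colon\Lambda^2\frp_+\otimes\frg\to\frp_+\otimes\frg$, a $P$-equivariant map that preserves homogeneity, where $\frg$ is the Lie algebra of $G_2$.

We name the components of $\Omega_M$ as in \cite{McM}, with the abbreviations
\[ \om^1=\om^{1'},\qquad \om^2=\om^{2'},\qquad \mu=\ga^2_1,\qquad \nu=\ga^0_1 . \]
The forms $\theta^1,\theta^2$ define $D$, and $\theta^1,\theta^2,\om^0$ define $D_{-1}$.
A form is \emph{semibasic} if it is built from the $\theta$'s and $\om$'s alone.
To suppress the diagonal components $\zeta_1,\zeta_2$, put $\nabla\beta=d\beta-(m\zeta_1+n\zeta_2)\beta$ for $\beta$ of weight $(m,n)$.
The weights are
\[
\begin{array}{cccccc|ccc}
\mu&\ga^0_2&\nu&\ga&\ga_2&\ga_1&A_k&B_k&C_k\\ \hline
(0,1)&(1,0)&(1,1)&(2,1)&(3,1)&(3,2)&(4,k-1)&(5,k)&(6,k+1)
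\end{array}
\]
and $\ga^1_2,\om^2,\om^1,\om^0,\theta^2,\theta^1$ have the negatives of the first six.
The structure equations \cite[Appendix A]{The} are then
\begin{equation}\label{eq:g2}
\begin{aligned}
\nabla\theta^1&=-\ga^1_2\theta^2+3\om^0\om^1,\qquad
\nabla\theta^2=-\mu\theta^1+3\om^0\om^2,\\
\nabla\om^0&=-\nu\theta^1-\ga^0_2\theta^2+2\om^1\om^2,\\
\nabla\om^1&=-\ga\theta^1-2\ga^0_2\om^0-\ga^1_2\om^2,\qquad
\nabla\om^2=-\ga\theta^2+2\nu\om^0-\mu\om^1,\\
\nabla\ga^1_2&=\ga_2\theta^1+3\ga^0_2\om^1+\mathbf{A}_1,\qquad
\nabla\mu=\ga_1\theta^2+3\nu\om^2-\mathbf{A}_3,\\
d\zeta_1&=\ga^1_2\mu+\ga_2\theta^2-\ga\om^0-\nu\om^1+2\ga^0_2\om^2-\mathbf{A}_2,\\
d\zeta_2&=-2\ga^1_2\mu+\ga_1\theta^1-\ga_2\theta^2+3\nu\om^1-3\ga^0_2\om^2+2\mathbf{A}_2,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:g2high}
\begin{aligned}
\nabla\ga^0_2&=\ga^1_2\nu+\ga_2\om^0-2\ga\om^1-\mathbf{B}_1+\Delta_{\ga^0_2},\\
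\nabla\nu&=\mu\ga^0_2+\ga_1\om^0+2\ga\om^2-\mathbf{B}_2+\Delta_\nu,\\
\nabla\ga&=-2\ga^0_2\nu+\ga_1\om^1+\ga_2\om^2-\mathbf{C}+\Delta_\ga,\\
\nabla\ga_2&=-3\ga^0_2\ga+\ga^1_2\ga_1+\Delta_{\ga_2},\qquad
\nabla\ga_1=-3\nu\ga+\mu\ga_2+\Delta_{\ga_1}.
\end{aligned}
\end{equation}
The curvature terms of homogeneity at most $6$ are
\begin{align*}
\mathbf{A}_k&=A_k\theta^2\om^2+A_{k+1}(\theta^1\om^2+\theta^2\om^1)+A_{k+2}\theta^1\om^1\\
&\qquad-2(B_k\theta^2+B_{k+1}\theta^1)\om^0+C_k\theta^1\theta^2,\\
\mathbf{B}_k&=B_k\theta^2\om^2+B_{k+1}(\theta^1\om^2+\theta^2\om^1)+B_{k+2}\theta^1\om^1-2(C_k\theta^2+C_{k+1}\theta^1)\om^0,\\
\mathbf{C}&=C_1\theta^2\om^2+C_2(\theta^1\om^2+\theta^2\om^1)+C_3\theta^1\om^1 .
\end{align*}
Of the remainders $\Delta$ we need only
\begin{equation}\label{eq:remainders}
\begin{gathered}
\Delta_{\ga^0_2}=-D_1\theta^1\theta^2,\qquad \Delta_\nu=-D_2\theta^1\theta^2,\\
\Delta_\ga=2(D_1\theta^2+D_2\theta^1)\om^0-E\theta^1\theta^2 .
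\end{gathered}
\end{equation}
The $A_k$ are the coefficients of the Cartan quartic, and are invariant under $\exp\frp_+$.
For a function $F$ on $\B_M$, the coefficients of $\theta^1,\theta^2,\om^0,\om^1,\om^2$ in $dF$ are written $F_{;1},F_{;2},F_{;0},F_{;1'},F_{;2'}$.

The curvature terms containing $A_k,B_k,C_k$ form an element of $\ker\partial^*$ whatever the values of these coefficients \cite[Section 3]{The}.
Everything of homogeneity at least $7$ also lies in $\ker\partial^*$, because $\frp_+\otimes\frg$ has homogeneity at most $6$.
This gives a test for normality.
Call a $2$-form \emph{negligible} if it is semibasic and vanishes modulo $\theta^1,\theta^2$.
\begin{itemize}
\item[(N)] Suppose that a Cartan connection of type $(G_2,P)$ satisfies \eqref{eq:g2} and \eqref{eq:g2high} on a principal subbundle, for some functions $A_k,B_k,C_k$.
Suppose that $\Delta_{\ga^0_2},\Delta_\nu$ are multiples of $\theta^1\theta^2$, that $\Delta_\ga$ is a combination of $\theta^1\theta^2,\theta^1\om^0,\theta^2\om^0$, and that $\Delta_{\ga_1},\Delta_{\ga_2}$ are negligible.
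Then the connection is regular and normal, and $A_k,B_k,C_k$ are its curvature functions.
\end{itemize}

\subsection{Flat (4,7)-manifolds}\label{sec:47}
Let $\alpha$ be the symplectic form on $\R^6$.
Regard $g\in\Sp(6,\R)$ as a symplectic frame $(v_1,v_2,v_3,w_1,w_2,w_3)$, with $\alpha(v_i,w_j)=\delta_{ij}$, lying over the plane $\Pi=\langle v_1,v_2\rangle\in N$.
The Maurer--Cartan form is
\begin{equation}\label{eq:mc}
\Phi=\begin{pmatrix}X&Z\\Y&-X^{t}\end{pmatrix},\qquad
\begin{aligned}
X_{ij}&=-\alpha(w_i,dv_j),\\
Y_{ij}=Y_{ji}&=\alpha(v_i,dv_j),\\
Z_{ij}=Z_{ji}&=-\alpha(w_i,dw_j).
\end{aligned}
\end{equation}
The seven forms $Y_{ij},X_{3i},Y_{i3}$ with $i,j\le2$ span the pullback of $T^*N$.
The three forms $Y_{ij}$ among them define $D'=\Hom(\Pi,\Pi^\perp/\Pi)$.

For any $\mathfrak{sp}(6)$-valued form $\Phi$, the blocks of the curvature $\widehat\Phi=d\Phi+\Phi\Phi$ are
\[ \hX=dX+XX+ZY,\quad \hY=dY+YX-X^tY,\quad \hZ=dZ+XZ-ZX^t . \]
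We shall use them when
\begin{equation}\label{eq:shape}
X=\begin{pmatrix}X_{11}&0&X_{13}\\-\mu&X_{22}&X_{23}\\ \om^0&0&X_{33}\end{pmatrix},\qquad
Y=\begin{pmatrix}\frac23\theta^2&\frac13\theta^1&\om^2\\[2pt] \frac13\theta^1&0&\om^1\\[2pt] \om^2&\om^1&Y_{33}\end{pmatrix}.
\end{equation}
Let $\nabla$ act on $X_{ij}$, $Y_{ij}$, $Z_{ij}$ as $d+X_{ii}-X_{jj}$, $d-X_{ii}-X_{jj}$, $d+X_{ii}+X_{jj}$ respectively.
Then thirteen entries of the curvature are
\begin{equation}\label{eq:sp}
\begin{aligned}
\hY_{22}&=0,\qquad \hX_{32}=\tfrac13Z_{13}\theta^1+Z_{33}\om^1,\qquad \hX_{12}=\tfrac13Z_{11}\theta^1+Z_{13}\om^1,\\
3\hY_{12}&=\nabla\theta^1-3\om^0\om^1,\qquad \tfrac32\hY_{11}=\nabla\theta^2+\mu\theta^1-3\om^0\om^2,\\
\hX_{31}&=\nabla\om^0+\tfrac23Z_{13}\theta^2+\tfrac13Z_{23}\theta^1+Z_{33}\om^2,\\
\hY_{23}&=\nabla\om^1-\tfrac13X_{13}\theta^1,\qquad \hZ_{33}=\nabla Z_{33}-2Z_{13}\om^0,\\
\hY_{13}&=\nabla\om^2-\tfrac23X_{13}\theta^2-\tfrac13X_{23}\theta^1+\mu\om^1+Y_{33}\om^0,\\
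\hX_{11}&=dX_{11}+X_{13}\om^0+\tfrac23Z_{11}\theta^2+\tfrac13Z_{12}\theta^1+Z_{13}\om^2,\\
\hX_{22}&=dX_{22}+\tfrac13Z_{12}\theta^1+Z_{23}\om^1,\\
\hX_{33}&=dX_{33}-X_{13}\om^0+Z_{13}\om^2+Z_{23}\om^1+Z_{33}Y_{33},\\
\hX_{21}&=-\nabla\mu+X_{23}\om^0+\tfrac23Z_{12}\theta^2+\tfrac13Z_{22}\theta^1+Z_{23}\om^2,
\end{aligned}
\end{equation}
and the other eight are
\begin{equation}\label{eq:sphigh}
\begin{aligned}
\hZ_{13}&=\nabla Z_{13}+X_{13}Z_{33}-Z_{11}\om^0,\\
\hX_{13}&=\nabla X_{13}+Z_{11}\om^2+Z_{12}\om^1+Z_{13}Y_{33},\\
\hY_{33}&=\nabla Y_{33}-2X_{13}\om^2-2X_{23}\om^1,\\
\hZ_{23}&=\nabla Z_{23}-\mu Z_{13}+X_{23}Z_{33}-Z_{12}\om^0,\\
\hZ_{11}&=\nabla Z_{11}+2X_{13}Z_{13},\\
\hZ_{12}&=\nabla Z_{12}+X_{13}Z_{23}-\mu Z_{11}+X_{23}Z_{13},\\
\hX_{23}&=\nabla X_{23}-\mu X_{13}+Z_{12}\om^2+Z_{22}\om^1+Z_{23}Y_{33},\\
\hZ_{22}&=\nabla Z_{22}-2\mu Z_{12}+2X_{23}Z_{23}.
\end{aligned}
\end{equation}

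\section{Embeddable (2,3,5)-manifolds}\label{sec:embeddable}

\subsection{The main theorem}\label{sec:main}
Let $H\subset P$ be the connected subgroup whose Lie algebra $\frh$ is spanned by the vectors dual to $\zeta_1,\zeta_2,\mu,\nu$.
It is called $G^{(2)}_M$ in \cite{McM}.

\begin{theorem}\label{thm:main}
Locally, $(M,D)$ has a Pfaffian embedding into $(N,D')$ if and only if $\B_M$ has a principal $H$-reduction $\cR$ on which
\begin{equation}\label{eq:relations}
\begin{aligned}
\ga^1_2&=0,\qquad \ga^0_2=\tfrac1{14}A_3\theta^1,\qquad \ga=-\tfrac47B_3\theta^1-\tfrac57A_3\om^0,\\
\ga_2&=-\tfrac{17}7C_2\theta^1+\tfrac{17}{14}A_3\om^1,\\
\ga_1&=-\tfrac57C_3\theta^1+C_2\theta^2-\tfrac{22}7B_3\om^0+\tfrac97A_4\om^1+\tfrac{37}{14}A_3\om^2,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:conditions}
A_{4;1'}=-5B_4,\qquad A_{5;0;1'}=-21A_{5;1}.
\end{equation}
\end{theorem}

\subsection{The Gauss--Codazzi equations}\label{sec:gauss}
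Consider any $9$-manifold with a coframe $\theta^1,\theta^2,\om^0,\om^1,\om^2,\zeta_1,\zeta_2,\mu,\nu$ and eight functions $a,b,c,a_4,b_4,c_3,a_5,e$.
From these data we build a $\frg$-valued form $\Omega$ and an $\mathfrak{sp}(6)$-valued form $\Phi$.
Put
\begin{equation}\label{eq:scaling}
\begin{gathered}
A_1=A_2=B_1=B_2=C_1=0,\qquad A_3=14a,\\
(B_3,C_2,A_4,B_4,C_3,A_5)=7\,(b,c,a_4,b_4,c_3,a_5).
\end{gathered}
\end{equation}
The form $\Omega$ consists of the coframe and the five components \eqref{eq:relations}, that is,
\begin{equation}\label{eq:Omega}
\begin{gathered}
\ga^1_2=0,\quad \ga^0_2=a\theta^1,\quad \ga=-4b\theta^1-10a\om^0,\quad \ga_2=17(a\om^1-c\theta^1),\\
\ga_1=-5c_3\theta^1+7c\theta^2-22b\om^0+9a_4\om^1+37a\om^2 .
\end{gathered}
\end{equation}
Its remainders $\Delta$ are defined by \eqref{eq:g2high}.
The form $\Phi$ is given by \eqref{eq:shape} and, with $h=\frac12(\zeta_1+\zeta_2)$,
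\begin{equation}\label{eq:Phi}
\begin{aligned}
X_{11}&=-\zeta_1-h,\qquad X_{22}=-3h,\qquad X_{33}=h,\\
X_{13}&=6b\theta^1+36a\om^0,\qquad X_{23}=2b_4\theta^1+6a_4\om^0,\\
Y_{33}&=-2\nu-2a_4\theta^1-14a\theta^2,\qquad Z_{23}=3\nu+5a_4\theta^1+21a\theta^2,\\
Z_{33}&=-2\om^1,\qquad Z_{13}=12a\theta^1,\qquad Z_{11}=36(a\om^1-c\theta^1),\\
Z_{12}&=-18c_3\theta^1-54b\om^0+24a_4\om^1+108a\om^2,\\
Z_{22}&=e\theta^1-36b_4\om^0+21a_5\om^1+36a_4\om^2 .
\end{aligned}
\end{equation}
Section \ref{sec:necessity} shows where these coefficients come from.
If $e$ is given weight $(6,5)$, the two meanings of $\nabla$ agree.
Finally, set
\begin{align*}
\rho&=\nabla a-3c\om^0+b\om^1,&
\sigma&=\nabla a_4-6a\mu-9c_3\om^0+5b_4\om^1+9b\om^2,\\
\chi&=\nabla c_3-2c\mu-2b\nu,&
\tau&=\nabla b-2a\nu+3c_3\om^1+6c\om^2 .
\end{align*}

\begin{proposition}\label{prop:gauss}
The form $\Omega$ satisfies \eqref{eq:g2} if and only if the thirteen entries \eqref{eq:sp} of $\widehat\Phi$ vanish.
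In that case
\begin{equation}\label{eq:codazzi}
\begin{aligned}
\Delta_{\ga^0_2}&=\rho\theta^1,&\hZ_{13}&=12\rho\theta^1,\\
\Delta_\ga&=-4\tau\theta^1-10\rho\om^0+10a^2\theta^1\theta^2,&\quad
\hX_{13}&=6\tau\theta^1+36\rho\om^0-204a^2\theta^1\theta^2,\\
\hY_{33}&=-2(\Delta_\nu+7\rho\theta^2)-2\sigma\theta^1,&
\hZ_{23}&=3(\Delta_\nu+7\rho\theta^2)+5\sigma\theta^1,
\end{aligned}
\end{equation}
and, up to negligible forms,
\begin{equation}\label{eq:codazzi2}
\begin{aligned}
\tfrac1{17}\Delta_{\ga_2}&\equiv\tfrac1{36}\hZ_{11}\equiv\rho\om^1-(\nabla c)\theta^1,\\
\Delta_{\ga_1}&\equiv-5\chi\theta^1+7(\nabla c)\theta^2-22\tau\om^0+9\sigma\om^1+37\rho\om^2,\\
\hZ_{12}&\equiv-18\chi\theta^1-54\tau\om^0+24\sigma\om^1+108\rho\om^2 .
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
Substitute \eqref{eq:Omega} into \eqref{eq:g2}.
The equation for $\ga^1_2$ reads $0=(-17+3+14)a\theta^1\om^1$, and the other eight become
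\begin{equation}\label{eq:gauss}
\begin{aligned}
\nabla\theta^1&=3\om^0\om^1,\qquad \nabla\theta^2=-\mu\theta^1+3\om^0\om^2,\\
\nabla\om^0&=-\nu\theta^1-a\theta^1\theta^2+2\om^1\om^2,\qquad \nabla\om^1=-12a\theta^1\om^0,\\
\nabla\om^2&=2\nu\om^0-\mu\om^1+4b\theta^1\theta^2-10a\theta^2\om^0,\\
d(\zeta_1+h)&=\theta^1(-24c\theta^2+24b\om^0-8a_4\om^1-24a\om^2)-24a\theta^2\om^1,\\
dh&=\nu\om^1+\theta^1(6b\om^0-a_4\om^1-12a\om^2)+7a\theta^2\om^1,\\
\nabla\mu&=3\nu\om^2+\theta^1(-12c_3\theta^2+14b_4\om^0-7a_5\om^1-7a_4\om^2)\\
&\qquad+\theta^2(36b\om^0-16a_4\om^1-51a\om^2).
\end{aligned}
\end{equation}
Now substitute \eqref{eq:Phi} into \eqref{eq:sp}.
The entries in the first line vanish, $\hZ_{33}=-2\hY_{23}$, and $\hX_{22}=-3\hX_{33}$.
The vanishing of $\hY_{12}$, $\hY_{11}$, $\hX_{31}$, $\hY_{23}$, $\hY_{13}$, $\hX_{11}$, $\hX_{33}$, $\hX_{21}$ gives the eight equations \eqref{eq:gauss}, in that order.
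This proves the first statement.

The same substitutions in \eqref{eq:g2high} and \eqref{eq:sphigh} give $\Delta_{\ga_2}\equiv\nabla\ga_2$, $\hZ_{11}\equiv\nabla Z_{11}$, and
\begin{align*}
\Delta_{\ga^0_2}&=\tfrac1{12}\hZ_{13}=\nabla(a\theta^1)+\theta^1(3c\om^0-b\om^1)-3a\om^0\om^1,\\
\Delta_\ga&=\nabla\ga+\theta^1(2a\nu+12c_3\om^1+24c\om^2)+22b\om^0\om^1+20a\om^1\om^2,\\
\hX_{13}&=\nabla X_{13}-\theta^1(24a\nu+18c_3\om^1+36c\om^2+168a^2\theta^2)-54b\om^0\om^1-72a\om^1\om^2,\\
\Delta_\nu&=\nabla\nu+\theta^1(a\mu-9c_3\om^0+7b_4\om^1+15b\om^2)\\
&\qquad+\theta^2(7b\om^1-21c\om^0)+\om^0(9a_4\om^1+57a\om^2),\\
\hY_{33}&=\nabla Y_{33}-\theta^1(4b_4\om^1+12b\om^2)-\om^0(12a_4\om^1+72a\om^2),\\
\hZ_{23}&=\nabla Z_{23}+\theta^1(12a\mu+18c_3\om^0-4b_4\om^1)+\om^0(12a_4\om^1+108a\om^2),\\
\Delta_{\ga_1}&=\nabla\ga_1-\nu(12b\theta^1+30a\om^0)+17\mu(c\theta^1-a\om^1),\\
\hZ_{12}&\equiv\nabla Z_{12}-\nu(18b\theta^1+108a\om^0)+36\mu(c\theta^1-a\om^1).
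\end{align*}
Expand the $\nabla$ terms by the Leibniz rule and the first five equations of \eqref{eq:gauss}, and use the formula for $\Delta_\nu$ to eliminate $\nabla\nu$.
The result is \eqref{eq:codazzi} and \eqref{eq:codazzi2}.
\end{proof}

\subsection{The two curvature conditions}\label{sec:two}
Let $\cR\subset\B_M$ be an $H$-reduction satisfying \eqref{eq:relations}.
The equation for $\ga^1_2$ in \eqref{eq:g2} restricts to $\mathbf{A}_1=A_3\theta^1\om^1$, so $A_1,A_2,B_1,B_2,C_1$ vanish on $\cR$.
We may therefore define $a,\dots,a_5$ by \eqref{eq:scaling}.
For any function $e$, Proposition \ref{prop:gauss} then applies on $\cR$, with $\Omega=\Omega_M|_\cR$.

\begin{proposition}\label{prop:two}
In the coframe of $\cR$:
\begin{enumerate}
\item the $\om^1$-coefficient of $7\sigma$ is $A_{4;1'}+5B_4$;
\item the $\theta^1\om^1$-coefficient of $7\hX_{23}$ is $7e+A_{5;0}$;
\item if $7e=-A_{5;0}$, the $\theta^1\om^1$-coefficient of $7\hZ_{22}$ is $A_{5;0;1'}+21A_{5;1}$.
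\end{enumerate}
\end{proposition}

\begin{proof}
First we check that these derivatives can be computed on $\cR$ instead of $\B_M$.
Of the five forms \eqref{eq:relations}, $dA_k$ involves only $\ga^1_2$, which vanishes on $\cR$.
The $\om^1$-coefficient of $dA_{5;0}$ could change on restriction only through $\ga_1$ and $\ga_2$.
These do not occur in $dA_{5;0}$, because their dual vectors, and the brackets of those with the vector dual to $\om^0$, lie in $\frp_+$ and so annihilate $A_5$.

We now take all derivatives on $\cR$.
Statement (1) is the definition of $\sigma$.
No $\nabla\theta^i$ or $\nabla\om^i$ in \eqref{eq:gauss} contains $\theta^1\om^1$.
So by \eqref{eq:sphigh} the $\theta^1\om^1$-coefficients of $\hX_{23}$ and $\hZ_{22}$ are $e-2b_{4;1'}$ and $21a_{5;1}-e_{;1'}$.
The second of these gives (3).
The $\theta^1\om^0\om^1$-coefficient of $d^2\mu=0$, read from \eqref{eq:gauss}, is $14b_{4;1'}+7a_{5;0}=0$, and this gives (2).
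\end{proof}

\section{The reduction determined by an embedding}\label{sec:necessity}

Throughout this section $f\colon M\to N$ is a Pfaffian embedding.
The form $\Phi$ is the Maurer--Cartan form \eqref{eq:mc} on frames with $\langle v_1,v_2\rangle=f(x)$, so $\widehat\Phi=0$.

\subsection{The Legendrian surface}\label{sec:surface}
Take a local frame field along $f$.
If a $1$-form $\eta$ annihilates $D$, then $d\eta|_D$ depends pointwise on $\eta$, and injectively because $[D,D]=TM$.
The three forms $Y_{ij}$ with $i,j\le2$ annihilate $D$, and
\begin{equation}\label{eq:levi}
dY_{ij}=X_{3i}Y_{j3}+X_{3j}Y_{i3}\quad\text{on }D .
\end{equation}
As $D$ has corank $2$, at each point there is a relation $\sum q^{ij}Y_{ij}=0$ with $q\ne0$ symmetric.
The $2$-form $\sum q^{ij}X_{3i}Y_{j3}$ on the $4$-space $D'$ then vanishes on the hyperplane $D$, so it is degenerate.
Hence $q^{ij}=\pm\lambda^i\lambda^j$, and $D$ is the kernel of a combination of $\sum\lambda^iX_{3i}$ and $\sum\lambda^iY_{i3}$.
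In other words, the annihilator of $D$ in $(D')^*=\Pi\otimes(\Pi^\perp/\Pi)^*$ is spanned by a decomposable tensor.
Its factors vary smoothly, so we can choose the frame field with $X_{32}|_D=0$.

Now $X_{31},Y_{13},Y_{23}$ form a coframe of $D$.
By \eqref{eq:levi}, $dY_{22}|_D=0$ and $dY_{12}|_D\ne0$.
Thus $Y_{22}=0$, and $Y_{12},Y_{23}$ are independent.
The equation $\hY_{22}=0$ becomes
\[ X_{12}Y_{12}+X_{32}Y_{23}=0 . \]
By Cartan's lemma, $(X_{12},X_{32})$ is a symmetric matrix applied to $(Y_{12},Y_{23})$.
Since
\[ dv_2\equiv v_1X_{12}+v_3X_{32}+w_1Y_{12}+w_3Y_{23}\pmod{v_2}, \]
the vector $v_2$ and its first derivatives span a Lagrangian subspace $L$, which meets $\Pi$ in the line $\ell=\langle v_2\rangle$.
So $\ell\colon M\to\mathbb{P}^5$ has rank $2$, and its image is a Legendrian surface.

Let $\cF\to M$ be the bundle of all symplectic frames with
\[ \langle v_2\rangle=\ell,\qquad\langle v_1,v_2\rangle=\Pi,\qquad\langle v_2,w_1,w_3\rangle=L . \]
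Its structure group has dimension $10$, corresponding to the entries $X_{11}$, $X_{22}$, $X_{33}$, $X_{21}$, $X_{13}$, $X_{23}$, $Y_{33}$, $Z_{12}$, $Z_{22}$, $Z_{23}$.
On $\cF$ we have $Y_{22}=X_{12}=X_{32}=0$, and we name the entries of $\Phi$ as in \eqref{eq:shape}.
Because $f$ is an immersion, the five forms $\theta^i,\om^i$ are a basis for the pullback of $T^*M$.
The forms $\theta^1,\theta^2$ define $D$.
Since $d\theta^i\equiv3\om^0\om^i$ modulo $\theta^1,\theta^2$, the forms $\theta^1,\theta^2,\om^0$ define $D_{-1}$.

\subsection{Normalization of the frame}

\begin{proposition}\label{prop:frames}
There is a closed $9$-dimensional submanifold $\cF'\subset\cF$, submersing onto $M$, on which $\Phi$ has the form \eqref{eq:Phi} for some coframe and some functions $a,\dots,e$.
\end{proposition}

\begin{proof}
We normalize four times.
Each time, a group of frame changes preserves the earlier normalizations, and each of its orbits meets the new locus once and transversally.
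The effect of each change is read from \eqref{eq:mc}, using $Y_{22}=X_{12}=X_{32}=0$.

\emph{Step 1.}
From $\hX_{32}=0$ we get $Z_{33}=k\om^1+k'\theta^1$.
From $\hX_{31}=0$ we get $d\om^0\equiv-k\om^1\om^2$ modulo $\theta^1,\theta^2,\om^0$.
As $D_{-1}$ is nowhere integrable, $k\ne0$.
The change
\[ (v_2,v_3,w_1,w_2)\mapsto(sv_2,\ v_3+tv_1,\ w_1-tw_3,\ s^{-1}w_2),\qquad s\neq0, \]
fixes $Z_{33}$ and replaces $\om^1$ by $s(\om^1+\frac t3\theta^1)$.
So we can impose $Z_{33}=-2\om^1$.
Then $\hX_{32}=\hX_{12}=0$ give functions $a,c$ with
\[ Z_{13}=12a\theta^1,\qquad Z_{11}=36(a\om^1-c\theta^1). \]

\emph{Step 2.}
The equation $\hZ_{33}+2\hY_{23}=0$ now reads
\[ (X_{22}+3X_{33})\om^1+\tfrac13(X_{13}-36a\om^0)\theta^1=0, \]
so $X_{22}+3X_{33}$ is a combination of $\theta^1,\om^1$.
The change
\[ (w_1,w_2,w_3)\mapsto(w_1+sv_2,\ w_2+sv_1+tv_3,\ w_3+tv_2) \]
subtracts $\frac s3\theta^1+4t\om^1$ from it.
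So we can impose $X_{22}=-3X_{33}$, and then $X_{13}=6b\theta^1+36a\om^0$ for a function $b$.

\emph{Step 3.}
The equation $\hX_{22}+3\hX_{33}=0$ now reads
\[ 2(2Z_{23}+3Y_{33})\om^1+\tfrac13(Z_{12}+54b\om^0-108a\om^2)\theta^1=0, \]
so $2Z_{23}+3Y_{33}$ is a combination of $\theta^1,\om^1$.
The change $(v_3,w_2)\mapsto(v_3+tv_2,\ w_2-tw_3)$ adds $10t\om^1$ to it.
So we can arrange that $2Z_{23}+3Y_{33}=4a_4\theta^1$ for a function $a_4$.
Then $Z_{12}$ is as in \eqref{eq:Phi}, for a function $c_3$.

\emph{Step 4.}
The equation $2\hZ_{23}+3\hY_{33}=0$ now gives
\[ (X_{23}-6a_4\om^0)\om^1\equiv0\pmod{\theta^1}. \]
The change $w_2\mapsto w_2+tv_2$ subtracts $t\om^1$ from $X_{23}$.
So we can arrange that $X_{23}=2b_4\theta^1+6a_4\om^0$ for a function $b_4$.

The resulting locus $\cF'$ has dimension $15-2-2-1-1=9$.
Define $\zeta_1,\zeta_2,\nu$ by the formulas for $X_{11},X_{33},Y_{33}$ in \eqref{eq:Phi}.
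The formulas for $X_{22}$ and $Z_{23}$ follow, and only $Z_{22}$ remains.
The full equation $2\hZ_{23}+3\hY_{33}=0$ is now $4\sigma\theta^1=0$, while
\[ 0=\hX_{23}\equiv6\sigma\om^0+(Z_{22}+36b_4\om^0-36a_4\om^2)\om^1\pmod{\theta^1}. \]
Hence $Z_{22}$ is as in \eqref{eq:Phi}, for functions $e$ and $a_5$.
Finally, $\Phi$ is injective on tangent spaces, and all its entries are combinations of the nine forms $\theta^i,\om^i,\zeta_i,\mu,\nu$.
These therefore form a coframe.
\end{proof}

\subsection{Recognizing the Cartan geometry}
Define $\Omega$ on $\cF'$ by \eqref{eq:Omega}.
Since $\widehat\Phi=0$, Proposition \ref{prop:gauss} shows that $\Omega$ satisfies \eqref{eq:g2}.
By \eqref{eq:codazzi}, the forms $\rho$ and $\sigma$ are multiples of $\theta^1$, and $\tau$ is a combination of $\theta^1,\theta^2,\om^0$.
The formulas for $\hZ_{11}$ and $\hZ_{12}$ in \eqref{eq:codazzi2} then show that $\nabla c$ and $\chi$ are semibasic.
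Returning to \eqref{eq:codazzi} and \eqref{eq:codazzi2}, we see that all five remainders $\Delta$ have the form required in (N).
In particular, the curvature of $\Omega$ is semibasic.

Along the fibers of $\cF'\to M$, the form $\Phi$ is a constant linear function of $\zeta_1,\zeta_2,\mu,\nu$, and these satisfy the Maurer--Cartan equations of $\frh$,
\[ d\zeta_1=d\zeta_2=0,\qquad d\mu=\zeta_2\mu,\qquad d\nu=(\zeta_1+\zeta_2)\nu . \]
The fibers are closed in $\Sp(6,\R)$, so they are unions of cosets of a connected subgroup with Lie algebra $\frh$.
This subgroup is isomorphic to $H$.
Indeed, the simply connected group of $\frh$ is a product of two copies of the orientation-preserving affine group of the line, and it has trivial center.
The orbit $\cR\subset\cF'$ of a local section is thus a principal $H$-bundle over $M$.

On $\cR$, the form $\Omega$ reproduces the generators of $\frh$ and has semibasic curvature, so it is $H$-equivariant.
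As the $\theta^i,\om^i$ span the pullback of $T^*M$, it extends to a Cartan connection on $\cR\times_HP$, with underlying distribution $D_{-1}$.
By (N) this connection is regular and normal.
Hence $\cR\times_HP\cong\B_M$, and the curvature functions on $\cR$ are given by \eqref{eq:scaling}.
So $\cR$ satisfies \eqref{eq:relations}.
Since $\sigma\theta^1=0$ and $\hX_{23}=\hZ_{22}=0$, Proposition \ref{prop:two} gives \eqref{eq:conditions}.
This proves necessity in Theorem \ref{thm:main}.

\section{The embedding determined by a reduction}\label{sec:sufficiency}

\subsection{The curvature obstructions}
Let $\cR\subset\B_M$ be an $H$-reduction satisfying \eqref{eq:relations}.
Define $\Phi$ on $\cR$ as in Subsection \ref{sec:two}, with $7e=-A_{5;0}$.

\begin{proposition}\label{prop:flat}
If $A_{4;1'}=-5B_4$ on $\cR$, then every entry of $\hX,\hY,\hZ$ vanishes except possibly
\[ \hZ_{22}=\tfrac17(A_{5;0;1'}+21A_{5;1})\,\theta^1\om^1 . \]
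\end{proposition}

\begin{proof}
The thirteen entries \eqref{eq:sp} vanish by Proposition \ref{prop:gauss}.
Compare \eqref{eq:codazzi} with \eqref{eq:remainders}.
The two expressions for $\Delta_{\ga^0_2}$ give $\rho\equiv D_1\theta^2$ modulo $\theta^1$.
Those for $\Delta_\ga$, taken modulo $\theta^1$, then give $-10D_1=2D_1$.
So $D_1=0$, $\rho=r\theta^1$ for a function $r$, and $\hZ_{13}=0$.
Put $\delta=D_2-7r$.
After eliminating $\tau$, the rest of \eqref{eq:codazzi} becomes
\begin{equation}\label{eq:three}
\begin{gathered}
\hX_{13}=-3\delta\theta^1\om^0+k\theta^1\theta^2,\\
\hY_{33}=2\delta\theta^1\theta^2-2\sigma\theta^1,\qquad
\hZ_{23}=-3\delta\theta^1\theta^2+5\sigma\theta^1,
\end{gathered}
\end{equation}
for a function $k$.

Now use the Bianchi identity $d\widehat\Phi=\widehat\Phi\Phi-\Phi\widehat\Phi$.
For an entry in \eqref{eq:sp} or \eqref{eq:sphigh} that is known to vanish, it says that we get zero by dropping the derivative term and replacing each product $\beta\beta'$ of entries by $\widehat\beta\beta'-\beta\widehat{\beta'}$.
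From $\hX_{33},\hX_{22},\hX_{11},\hZ_{13}$ we obtain
\begin{align}
\hX_{13}\om^0&=(\hZ_{23}+2\hY_{33})\om^1,\label{eq:b1}\\
\hZ_{12}\theta^1&=-3\hZ_{23}\om^1,\label{eq:b2}\\
2\hZ_{11}\theta^2&=-\hZ_{12}\theta^1-3\hX_{13}\om^0,\label{eq:b3}\\
\hZ_{11}\om^0&=-2\hX_{13}\om^1.\label{eq:b4}
\end{align}
Equation \eqref{eq:b1} reads $k\theta^1\theta^2\om^0=(\sigma-\delta\theta^2)\theta^1\om^1$.
So $k=0$, and $\sigma-\delta\theta^2$ is a combination of $\theta^1,\om^1$.
Its $\om^1$-coefficient vanishes by the hypothesis and Proposition \ref{prop:two}(1).
Hence $\sigma\theta^1=-\delta\theta^1\theta^2$ and $\hZ_{23}=-8\delta\theta^1\theta^2$.
Equations \eqref{eq:b2}--\eqref{eq:b4} now give
\[ \hZ_{11}\theta^2=12\delta\,\theta^1\om^1\theta^2,\qquad \hZ_{11}\om^0=-6\delta\,\theta^1\om^1\om^0 . \]
The $\theta^1\om^1$-coefficient of $\hZ_{11}$ is thus both $12\delta$ and $-6\delta$.
So $\delta=0$, and the three entries \eqref{eq:three} vanish.

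Four entries remain.
A $2$-form whose products with $\theta^1$ and $\om^1$ vanish is a multiple of $\theta^1\om^1$, and a $2$-form whose products with three independent $1$-forms vanish is zero.
The Bianchi identity supplies the following products, where each row may use the vanishing of the entries treated above it.
\[
\begin{array}{c|l|l}
\text{entry}&\text{has zero product with}&\text{by the identities for}\\ \hline
\rule{0pt}{13pt}\hX_{23}&\theta^1,\ \om^1&\hY_{13},\ \hY_{33}\\
\hZ_{11}&\theta^1,\ \theta^2,\ \om^0&\hX_{12},\ \hX_{11},\ \hZ_{13}\\
\hZ_{12}&\theta^1,\ \om^0,\ \om^1&\hX_{22},\ \hZ_{23},\ \hX_{13}\\
\hZ_{22}&\theta^1,\ \om^1&\hX_{21},\ \hX_{23}
\end{array}
\]
The first row and Proposition \ref{prop:two}(2) give $\hX_{23}=0$.
The next two rows give $\hZ_{11}=\hZ_{12}=0$.
The last row and Proposition \ref{prop:two}(3) give the formula for $\hZ_{22}$.
\end{proof}

\subsection{The embedding}
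Suppose that both conditions \eqref{eq:conditions} hold, so that $\widehat\Phi=0$.
Pull $\Phi$ back by a local section of $\cR$, and write the result as $g^{-1}dg$ with $g\colon M\to\Sp(6,\R)$.
Let $f=\langle v_1,v_2\rangle\colon M\to N$.
By \eqref{eq:shape}, the seven forms that span $T^*N$ pull back to a set spanning $T^*M$.
So $f$ is an immersion, and locally an embedding.
The forms $Y_{11},Y_{12},Y_{22}$ pull back to $\frac23\theta^2,\frac13\theta^1,0$, so $df(D)\subset D'$.
This completes the proof of Theorem \ref{thm:main}.\qed

\section{Examples}\label{sec:examples}

\subsection{Lines meeting a Legendrian surface}
A Legendrian surface with local lift $v$ has the cubic form $\mathcal{C}=\alpha(d^2v,dv)$, defined up to scale.
For the surface of Subsection \ref{sec:surface} we find from \eqref{eq:Phi}, with symmetric products in this display,
\begin{equation}\label{eq:cubic}
\mathcal{C}=Z_{11}Y_{12}^2+2Z_{13}Y_{12}Y_{23}+Z_{33}Y_{23}^2=-2(\om^1)^3+12a(\theta^1)^2\om^1-4c(\theta^1)^3 .
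\end{equation}
Describing the surface by a generating function gives every embeddable manifold explicitly.
Recall that a Monge equation $z'=F(x,y,p,q,z)$, with $p=y'$, $q=y''$ and $F_{qq}\neq0$, defines a $(2,3,5)$-manifold.
Its derived distribution is annihilated by $dy-p\,dx$ and $dz-F\,dx-F_q(dp-q\,dx)$.

\begin{proposition}\label{prop:monge}
Locally, the embeddable $(2,3,5)$-manifolds are exactly those of the Monge equations
\[ z'=m_2z^2-\frac{(q-m_1z)^2}{m_0},\qquad m_k=(\partial_x+p\,\partial_y)^{3-k}\partial_y^k\varphi, \]
where $\varphi(x,y)$ is any function and $m_0\ne0$.
\end{proposition}

\begin{proof}
Fix a symplectic basis with $\alpha(\epsilon_i,\epsilon^j)=\delta_i^j$ for $0\le i,j\le2$, and write $(x_1,x_2)=(x,y)$.
Summing over repeated indices $1,2$, put
\[ v=\epsilon_0+x_i\epsilon^i+\varphi_i\epsilon_i+(x_i\varphi_i-2\varphi)\epsilon^0,\qquad n_i=\epsilon_i+x_i\epsilon^0 . \]
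Then $\alpha(v,dv)=0$, and every Legendrian surface has this form locally in a suitable basis.
The vectors $v,\partial_iv,n_i$ are a basis of $v^\perp$, whose only nonzero pairings are $\alpha(n_i,\partial_jv)=\delta_{ij}$.
Also $\partial_i\partial_jv=\varphi_{ijk}n_k$, so $\mathcal{C}$ has coefficients $\varphi_{ijk}$.
Let
\[ u=n_2-p\,n_1+r(\partial_x+p\,\partial_y)v+z\,\partial_yv . \]
The map $(x,y,p,r,z)\mapsto\langle u,v\rangle$ is an immersion into $N$.
The pullback of $D'$ is defined by $\alpha(u,dv)=dy-p\,dx$ and by
\[ \alpha(u,du)\equiv dz+2r\,dp-(m_0r^2+2m_1rz+m_2z^2)\,dx\pmod{dy-p\,dx}. \]
Where $m_0\neq0$, replace $r$ by the coordinate $q=m_0r+m_1z$.
The last form becomes $dz-F\,dx-F_q(dp-q\,dx)$ for the stated $F$.
So these Monge equations embed.

Conversely, let $f$ be a Pfaffian embedding, and write its Legendrian surface as above.
We have $v\in\Pi\subset v^\perp$ and $\Pi\not\subset L$.
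After a linear change of $x,y$, the map $f$ therefore factors through the immersion just constructed, by a local diffeomorphism.
Here $\theta^1$ is proportional to $dy-p\,dx$, so $m_0\ne0$ by \eqref{eq:cubic}.
\end{proof}

\subsection{The sign in the last condition}\label{sec:sign}
Take $\varphi=x^3+y^3$ in Proposition \ref{prop:monge}, and let $\cR$ be the reduction determined by the embedding.
If $a$ vanished on an open set, then $\rho\theta^1=0$ would give $c=0$ there, and \eqref{eq:cubic} would make $\mathcal{C}$ a cube.
But $\mathcal{C}$ is proportional to $dx^3+dy^3$.
So on a dense open set $A_1=A_2=0$ and $A_3\neq0$, and the Cartan quartic has a root of multiplicity exactly two.
By the next proposition, this embeddable manifold has no reduction satisfying the conditions as printed in \cite{McM}.

\begin{proposition}
Suppose that an $H$-reduction $\cR$ satisfies \eqref{eq:relations}, $A_{4;1'}=-5B_4$ and $A_{5;0;1'}=+21A_{5;1}$.
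Then at each point the Cartan quartic is zero or has a quadruple root.
\end{proposition}

\begin{proof}
Write $V_\beta$ for the vector field on $\B_M$ dual to a component $\beta$ of $\Omega_M$.
The fields $V_\mu$ and $V_\nu$ are tangent to $\cR$.
By Proposition \ref{prop:flat}, the only curvature entry of $\Phi$ is $\hZ_{22}=6A_{5;1}\theta^1\om^1$, and its Bianchi identity is $\nabla\hZ_{22}=0$.
Since $\nabla(\theta^1\om^1)=0$ by \eqref{eq:gauss}, we get $V_\nu A_{5;1}=0$ on $\cR$.

On the other hand, the structure equations give
\[ [V_\nu,V_{\theta^1}]=V_{\om^0},\qquad[V_\nu,V_{\om^0}]=-2V_{\om^2},\qquad[V_\nu,V_{\om^2}]=-3V_\mu , \]
and equivariance of the quartic gives $V_\nu A_5=0$, $V_\mu A_5=4A_4$ and $V_\mu A_4=3A_3$.
Therefore
\[ V_\nu A_{5;1}=A_{5;0},\qquad V_\nu^2A_{5;1}=-2A_{5;2'},\qquad V_\nu^3A_{5;1}=24A_4 . \]
So $A_4$ vanishes on $\cR$, and hence so does $A_3$.
Since also $A_1=A_2=0$, only $A_5$ can be nonzero.
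\end{proof}

\end{document}
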